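\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rg}{\mathrm{RG}}
\newcommand{\frg}{f\text{-}\mathrm{RG}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}

\title{Adwords with Unknown Concave Returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Adwords with unknown budgets, an advertiser whose winning bids total $x$ pays $\min\{x,B\}$, and the platform learns $B$ only on reaching it. Udwani (2025) gave a $0.522$ competitive algorithm for small bids. We remove the assumption on the form of the payments. Each advertiser pays an arbitrary nondecreasing concave function of $x$, the function is unknown, and the platform sees only the payments it receives. We give a randomized algorithm whose competitive ratio for small bids is exactly $5/9>0.555$. It runs greedy after rounding each advertiser's latest payment rate down to a private, memoryless random grid. For hard budgets with bid-to-budget ratio $\gamma\le 5/4$, it is $1-\frac49\sqrt{1+\gamma}$ competitive, improving on $0.522/(1+\gamma)$. For divisible queries with decomposable bids, a variant comes arbitrarily close to the optimal ratio $1-1/e$ under unknown concave returns.
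\end{abstract}

\section{Introduction}
A budget is the simplest way for an advertiser to express diminishing returns: each ad is worth its full bid up to some point, and nothing afterwards. The standard model of search advertising is built on this description.

\smallskip
\noindent\textbf{The Adwords problem \citep{msvv}:} Queries arrive one at a time. When query $t$ arrives, each advertiser $i\in I$ bids $b_{i,t}\ge0$, and the platform irrevocably gives the query to at most one advertiser. An advertiser whose winning bids total $X_i$ pays $\min\{X_i,B_i\}$. The platform seeks to maximize revenue.
\smallskip

With known budgets and small bids, the optimal competitive ratio is $1-1/e$. \citet{udwani} studied the case where a budget stays hidden until it is spent. He proved that deterministic algorithms cannot beat $1/2$. He also showed that Generalized Perturbed Greedy (GPG), which multiplies all bids of an advertiser by one random number, is $0.522/(1+\gamma)$ competitive, where $\gamma=\max_{i,t}b_{i,t}/B_i$.

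That model hides one number per advertiser, and the platform still knows the shape of every payment function. Volume discounts, soft caps and saturating audiences lead to other shapes. \citet{dj} capture these by replacing $\min\{X_i,B_i\}$ with a concave function $U_i(X_i)$, which their algorithm must know in advance. We ask whether this knowledge is needed.

\smallskip
\emph{Can an online algorithm beat $1/2$ when the entire return function of every advertiser is unknown?}

\subsection{Our Contributions}
The answer is yes, with a larger constant than the one \citet{udwani} obtained for budgets. Our algorithm, \emph{Rounded Greedy} (RG), observes only bids and realized payments. For small bids it is $5/9$ competitive against the fractional offline optimum, for all concave returns (Theorems~\ref{thm:frac} and~\ref{thm:int}). The analysis is tight (Theorem~\ref{thm:tight}).

The obvious extension of GPG multiplies an advertiser's current marginal rate by a single random number. The usual analysis cannot certify more than $1/2$ for that rule, because an advertiser's early wins pass information about its multiplier to later prices (Example~\ref{ex}). Fresh randomness is needed as the marginal rate falls. Yet the advertiser's priority must never rise, since the analysis relies on a monotone comparison between runs. A random geometric grid with independent, memoryless gaps meets both requirements.

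For hard budgets, RG is GPG with a square-root perturbation, and we prove the guarantee $1-\frac49\sqrt{1+\gamma}$ (Theorem~\ref{thm:budget}). This exceeds $1/2$ for all $\gamma<17/64\approx0.266$, whereas $0.522/(1+\gamma)$ does so only for $\gamma<0.044$. For divisible queries with decomposable bids, we show that hiding the return functions costs essentially nothing in the worst case (Theorem~\ref{thm:dec}).

We do not determine the best ratio achievable with general bids. For unknown concave returns it lies between $5/9$ and $1-1/e$.

\subsection{Related Work}
Ranking \citep{kvv} and Perturbed Greedy \citep{agkm} are $(1-1/e)$ competitive for online matching and its vertex weighted version. Our division of revenue between queries and advertisers follows the analysis of these algorithms by \citet{djk}.

Unknown budgets were introduced by \citet{mp}. The closest work to ours is \citet{udwani}, and we use three of its ideas. Adding an advertiser cannot lower prices. The total rise in prices is at most the price of what that advertiser wins. An integral run can be compared with a fractional run that has enlarged capacities. Lemmas~\ref{lem:compare} and~\ref{lem:couple} adapt these ideas to our setting. \citet{vazirani} proved $1-1/e$ for GPG under a no-surpassing assumption, and \citet{liang} showed that no perturbation function attains it in general. \citet{udwani26} recently analyzed Perturbed Greedy for matching with arbitrary stochastic rewards.

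For concave returns that the algorithm can evaluate, $1-1/e$ is achievable with divisible queries \citep{dj}; see also \citet{patton} and \citet{kmps}. Running greedy on randomly rounded values is a known device in buyback and preemptive matching problems \citep{ak,elsw}, where a fixed geometric grid is shifted at random. Our analysis depends on drawing every gap of the grid independently.

\medskip
\noindent\textbf{Outline:} Section~\ref{sec:prelim} defines the model. Section~\ref{sec:main} presents the algorithm and determines its ratio. Section~\ref{sec:ext} treats hard budgets and decomposable bids, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}
\noindent\textbf{Unknown concave returns:} There is a finite set $I$ of advertisers and a finite sequence of queries. Advertiser $i$ has a concave nondecreasing function $U_i$ on $[0,\infty)$ with $0\le U_i(x)\le x$. The upper bound says that payments never exceed bids. The right derivative $s_i$ of $U_i$ is the \emph{marginal rate}. It is nonincreasing and right-continuous, takes values in $[0,1]$, and satisfies $U_i(x)=\int_0^xs_i$.

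The \emph{load} $X_i$ is the sum of $i$'s winning bids, and the revenue is $\sum_iU_i(X_i)$. After giving query $t$ to $i$, the algorithm sees the payment $U_i(X_i+b_{i,t})-U_i(X_i)$. It has no other access to $U_i$. In the \emph{divisible} version, a query may be split, and the algorithm sees $s_i(X_i)$ as the load grows.

\smallskip
\noindent\textbf{Benchmark:} The instance is fixed before the algorithm makes its random choices. We compare with the fractional offline optimum
\[
\opt=\max\Big\{\sum_iU_i(Z_i)\ :\ Z_i=\sum_tb_{i,t}z_{i,t},\quad \sum_iz_{i,t}\le1\ \ \forall t,\quad z\ge0\Big\}.
\]
Below, $z$ and $Z_i$ refer to a fixed optimal solution. An algorithm is $\alpha$ competitive if its expected revenue is at least $\alpha\,\opt$ on every instance.

\smallskip
\noindent\textbf{Small bids:} Let $m_i=\max_tb_{i,t}$, which we may assume is positive. For $\gamma>0$, bids are \emph{$\gamma$-small} if $U_i(x)=x$ on $[0,m_i/\gamma]$ for every $i$. For hard budgets this is the usual condition $b_{i,t}\le\gamma B_i$. We also give an additive guarantee that needs no such condition.

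We may assume that $s_i$ vanishes beyond some point. Choosing that point larger than $\sum_tb_{i,t}$ (and than $m_i/\gamma$, when relevant) affects neither the algorithm nor $\opt$. We write $a^+=\max\{a,0\}$.

\section{A Randomized Algorithm for Unknown Returns and its Analysis}\label{sec:main}
\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textbf{Algorithm 1: Rounded Greedy (RG)}
\begin{enumerate}
\item For each $i\in I$, draw independent $V_{i,1},V_{i,2},\ldots\sim U(0,1)$ and form the grid
\[g_{i,0}=1,\qquad g_{i,k}=g_{i,k-1}\sqrt{V_{i,k}}.\]
For $\sigma\in(0,1]$, let $\rd{\sigma}_i$ be the largest grid point strictly below $\sigma$. Let $\rd{0}_i=0$.
\item Set $\sigma_i=1$ for each $i$.
\item Give each arriving query $t$ to the advertiser $i$ maximizing $b_{i,t}\rd{\sigma_i}_i$, provided the maximum is positive. Break ties by smallest index. Then reset $\sigma_i$ to the payment divided by $b_{i,t}$.
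\end{enumerate}}}
\end{center}

Almost surely each grid decreases strictly to $0$, and its points can be drawn as they are needed. The fractional algorithm $\frg$ uses the same grids. It feeds each query continuously to the advertiser with the largest positive value of $b_{i,t}\rd{s_i(X_i)}_i$. We use $\rg$ and $\frg$ also for the expected revenues.

\begin{theorem}\label{thm:frac}
For divisible queries and arbitrary unknown concave returns, $\frg\ge\frac59\opt$.
\end{theorem}

\begin{theorem}\label{thm:int}
For indivisible queries and arbitrary unknown concave returns,
\[\rg\ \ge\ \tfrac59\,\opt-\tfrac83\sum_{i\in I}m_i.\]
If bids are $\gamma$-small, then RG is $\frac{1}{1+4\gamma}\cdot\frac59$ competitive.
\end{theorem}

\begin{theorem}\label{thm:tight}
For every $\gamma>0$, the competitive ratios of RG and $\frg$ are at most $5/9$, even for hard budgets and $\gamma$-small bids.
\end{theorem}

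\subsection{Overview of the Analysis}
Following \citet{djk} and \citet{udwani}, we split the revenue into query prices $\lambda_t\ge0$ and advertiser surpluses $\theta_i$. It then suffices to show that
\begin{equation}\label{eq:goal}
\E\Big[\theta_i+\sum_tz_{i,t}\lambda_t\Big]\ \ge\ \tfrac59\,U_i(Z_i)\qquad\forall i\in I.
\end{equation}
The usual approach fixes the randomness of all other advertisers and compares the runs with and without $i$.

\subsubsection{Main Challenge.}
Suppose that each advertiser draws a single multiplier $f_i$ and competes with bid price $b_{i,t}f_is_i(X_i)$. The winning bid price is credited to $\lambda_t$, and the rest of the revenue to $\theta_i$.

\begin{example}\label{ex}
Let the multipliers take values $a_1>\dots>a_n$ in $(0,1]$, and let $0<\varepsilon<a_n/a_1$. Advertiser $i$ has $U_i(x)=\min\{x,1+\varepsilon(x-1)\}$. There are $n$ other advertisers with unit budgets, and we condition on the $j$-th having multiplier $a_j$.

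For $j\le n$, query $j$ has unit bids from $i$ and from advertiser $j$, and a tie favors $i$. On a last query, $i$ bids $1/\varepsilon$, all others bid $1$, and a tie goes against $i$. The offline optimum gives the last query to $i$, so $U_i(Z_i)=2-\varepsilon$.

Suppose $f_i=a_k$. Then $i$ wins query $k$ and none of the other first $n$ queries. Advertiser $k$ keeps its budget and takes the last query at price $a_k$. Hence $\theta_i+\lambda_{n+1}=(1-a_k)+a_k=1$ for every $k$. Whatever the probabilities of the $a_k$, the conditional analysis certifies only $1/(2-\varepsilon)$.
\end{example}

In the example, the second piece of $U_i$ faces a price that is tailored to its multiplier. To prevent this, we use the grid to cut each advertiser into \emph{blocks}, and we insert the blocks one at a time. Prices may still depend on the earlier blocks. By memorylessness, however, those blocks say nothing about how a lower marginal rate is rounded.

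\subsection{Lower Bound for the Fractional Algorithm (Theorem~\ref{thm:frac})}

\subsubsection{Notation and Definitions.}
A \emph{block} $a$ has an owner $i(a)\in I$, a weight $w_a>0$ and a finite capacity $C_a\ge0$. Its \emph{bid price} on query $t$ is $b_{i(a),t}w_a$. The weights of each owner's blocks form a strictly decreasing sequence that is finite or tends to $0$.

The \emph{block process} handles query $t$ as follows. List the blocks with positive bid price in decreasing order of bid price, breaking ties by the owner's index. Let $r_n$ be the remaining capacity of the $n$-th block in the list, let $\beta_n$ be its owner's bid, and put $R_n=\sum_{l\le n}r_l/\beta_l$. Identify the query with $[0,1)$. The $n$-th block receives $[R_{n-1},R_n)\cap[0,1)$, and its load grows by $\beta_n$ times the length of this set.

Let $\lambda_t(\tau)$ be the bid price of the block that receives $\tau\in[0,1)$, or $0$ if there is none. Let $\lambda_t=\int_0^1\lambda_t(\tau)\,d\tau$, and let $x_a$ be the final load of $a$. Then
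\begin{equation}\label{eq:mass}
\sum_t\lambda_t=\sum_aw_ax_a .
\end{equation}
If the $n$-th block is not full after a query, then $R_n>1$. Consequently,
\begin{equation}\label{eq:open}
x_a<C_a\ \Longrightarrow\
\begin{cases}
\lambda_t(\tau)\ge b_{i(a),t}\,w_a\ \text{ for all } t,\tau,\\
\text{blocks of $i(a)$ with smaller weight receive nothing.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:compare}
Delete a set $D$ of blocks, and use primes for the resulting process. Then $\lambda_t(\tau)\ge\lambda'_t(\tau)$ for all $t,\tau$, and $x_a\le x'_a$ for all $a\notin D$. Moreover,
\[\sum_t(\lambda_t-\lambda'_t)\le\sum_{a\in D}w_ax_a.\]
\end{lemma}
\begin{proof}
Deleting a block is the same as setting its capacity to $0$. After a query, the $n$-th block has remaining capacity $\big(r_n-\beta_n(1-R_{n-1})^+\big)^+$, which is nondecreasing in each $r_l$. By induction on queries, every block has at least as much remaining capacity in the original process as in the primed one. This gives $x_a\le x'_a$ for $a\notin D$. It also gives $R_n\ge R'_n$ at every query, and hence $\lambda_t(\tau)\ge\lambda'_t(\tau)$. The last claim follows by applying \eqref{eq:mass} to both processes.
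\end{proof}

We now define the blocks of our algorithm. Let $\xi_{i,k}=\min\{x\ge 0:s_i(x)\le g_{i,k}\}$, so that $\xi_{i,0}=0$. For $k\ge1$, block $(i,k)$ corresponds to the interval
\[
J_{i,k}=[\xi_{i,k-1},\xi_{i,k})=\{x:\ g_{i,k}<s_i(x)\le g_{i,k-1}\},
\]
whose length we denote by $L_{i,k}$. These intervals partition $\{x:s_i(x)>0\}$. Set
\[
w_{i,k}=\tfrac23\,g_{i,k},\qquad C_{i,k}=L_{i,k}+\Delta_i,
\]
where $\Delta_i\ge0$ is a deterministic padding, needed in Section~\ref{sec:int}. The factor $2/3$ affects the accounting but not the allocation.

Let $\bar x_{i,k}=\min\{x_{i,k},L_{i,k}\}$, and let $A_{i,k}$ be the initial part of $J_{i,k}$ of length $\bar x_{i,k}$. Define
\[
F_i=\sum_k\int_{A_{i,k}}s_i,\qquad
\theta_{i,k}=\int_{A_{i,k}}(s_i-w_{i,k}),\qquad
W_i=\sum_kw_{i,k}(x_{i,k}-\bar x_{i,k}),
\]
and put $\theta_i=\sum_k\theta_{i,k}$. By \eqref{eq:mass},
\begin{equation}\label{eq:split}
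\sum_t\lambda_t+\sum_i\theta_i=\sum_i(F_i+W_i).
\end{equation}

When all $\Delta_i=0$, the block process is $\frg$. Indeed, each advertiser's blocks fill in order, and the first block that is not full has weight $\frac23\rd{s_i(X_i)}_i$. In that case $F_i$ is the revenue from $i$, and $W_i=0$.

\subsubsection{Establishing \eqref{eq:goal}.}
Fix an advertiser $i$ with $Z_i>0$, and drop the index $i$ where possible. Let $\lambda^k_t$ be the prices when all blocks of $i$ after the $k$-th are deleted. The average prices of $i$'s offline bundle, per unit of bid, are
\[
P=\frac1Z\sum_tz_{i,t}\lambda_t,\qquad P_k=\frac1Z\sum_tz_{i,t}\lambda_t^k .
\]
Lemma~\ref{lem:compare} gives $P\ge P_k$. Note that $P_k$ is determined by $g_1,\dots,g_k$ and the grids of the other advertisers. Let $O_k=J_k\cap[0,Z)$ and $\ell_k=|O_k|$. Like $A_k$, the set $O_k$ is an initial part of $J_k$.

\begin{lemma}\label{lem:block}
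For every realization of the grids and every $k\ge1$,
\[
\theta_{i,k}+\ell_kP\ \ge\ \int_{O_k}\bigg[P_{k-1}+s(x)\min\Big\{1-\frac{w_k}{s(x)},\,1-\frac{P_{k-1}}{w_k}\Big\}^+\bigg]dx .
\]
\end{lemma}
\begin{proof}
Write $p=P_{k-1}$ and $w=w_k$. On $J_k$, the function $s-w$ is positive and nonincreasing.

\smallskip
\noindent\textbf{Case I:} $x_k\ge\ell_k$. Then $A_k\supseteq O_k$, so $\theta_{i,k}\ge\int_{O_k}(s-w)$. Together with $P\ge p$, this proves the claim.

\smallskip
\noindent\textbf{Case II:} $x_k<\ell_k$. Block $k$ is never full. By \eqref{eq:open}, $P\ge w$ and the later blocks of $i$ receive nothing. Apply Lemma~\ref{lem:compare} with $D=\{(i,l):l\ge k\}$. Since $z_{i,t}\le 1$,
\[
w\,x_k\ \ge\ \sum_t(\lambda_t-\lambda_t^{k-1})\ \ge\ Z(P-p)\ \ge\ \ell_k(w-p)^+ .
\]
Thus $x_k\ge\rho\,\ell_k$, where $\rho=(1-p/w)^+$. As $s-w$ is positive and nonincreasing, $\theta_{i,k}\ge\rho\int_{O_k}(s-w)$. Also $P\ge\max\{p,w\}=p+\rho w$. Adding these bounds gives $\theta_{i,k}+\ell_kP\ge\int_{O_k}(p+\rho s)$, which proves the claim.
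\end{proof}

The next lemma averages the integrand. Here we need only $\kappa=2/3$; other values are used in Section~\ref{sec:budget}.

\begin{lemma}\label{lem:calc}
Let $\kappa\in[2/3,1]$, $V\sim U(0,1)$ and $f=\kappa\sqrt V$. For every $q\ge0$,
\[
G(q):=\frac{4q}{9\kappa^2}+\E\Big[\min\{1-f,\,1-q/f\}^+\Big]\ \ge\ 1-\frac{2\kappa}3 .
\]
\end{lemma}
\begin{proof}
The density of $f$ is $2f/\kappa^2$ on $[0,\kappa]$. If $q=r^2$ with $0\le r\le\kappa$, the expectation equals
\[
\frac2{\kappa^2}\bigg[\int_{r^2}^r(f-r^2)\,df+\int_r^\kappa(f-f^2)\,df\bigg]
=1-\frac{2\kappa}3+\frac{r^4-\frac43r^3}{\kappa^2}.
\]
Therefore $G(q)=1-\frac{2\kappa}3+r^2(r-\frac23)^2/\kappa^2$, which proves the claim for $q\le\kappa^2$.

For $q\ge\kappa^2$, the expectation is $\E(1-q/f)^+=\big((1-q/\kappa)^+\big)^2$. So $G$ is convex on $[\kappa^2,\infty)$. Its right derivative at $\kappa^2$ is $\frac2{\kappa^2}\big(\frac29-\kappa(1-\kappa)\big)\ge0$. Hence $G(q)\ge G(\kappa^2)$ on this range.
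\end{proof}

\begin{proposition}\label{prop}
For any deterministic paddings $\Delta_i\ge0$, inequality \eqref{eq:goal} holds, and
\[\sum_i\E[F_i+W_i]\ge\tfrac59\opt.\]
\end{proposition}
\begin{proof}
Inequality \eqref{eq:goal} is trivial if $Z_i=0$, so let $Z_i>0$. Fix a position $x\in[0,Z)$ with $s(x)>0$, and let $K$ be the random index with $x\in J_K$.

Condition on the other advertisers' grids, on the event $K=k$, and on $g_1,\dots,g_{k-1}$. This fixes $P_{k-1}$. The only remaining constraint on $g_k=g_{k-1}\sqrt{V_k}$ is $g_k<s(x)$, where $s(x)\le g_{k-1}$. So for $y\in[0,1]$, the conditional probability that $g_k\le y\,s(x)$ is
\[
\frac{(y\,s(x)/g_{k-1})^2}{(s(x)/g_{k-1})^2}=y^2 .
\]
Thus $f=w_K/s(x)$ is distributed as $\frac23\sqrt V$ and is independent of $q=P_{K-1}/s(x)$. By Lemma~\ref{lem:calc} with $\kappa=2/3$, the integrand of Lemma~\ref{lem:block} at $x$ has expectation at least $\frac59s(x)$.

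Now sum Lemma~\ref{lem:block} over $k$, use $\sum_k\ell_k\le Z$, and exchange the expectation with the integral over $x$. This yields
\[\E[\theta_i+ZP]\ \ge\ \tfrac59\int_0^Zs(x)\,dx=\tfrac59U_i(Z_i),\]
which is \eqref{eq:goal}. Summing over $i$ and using $\sum_iz_{i,t}\le1$ and \eqref{eq:split} gives the second claim.
\end{proof}

Theorem~\ref{thm:frac} is the case $\Delta_i=0$ of Proposition~\ref{prop}.

\subsection{From Divisible to Indivisible Queries (Theorem~\ref{thm:int})}\label{sec:int}
RG assigns whole queries, and its estimate $\sigma_i$ lags behind the true marginal rate. Padding each block by two bids absorbs both effects.

\begin{lemma}\label{lem:couple}
Run RG and the block process with $\Delta_i=2m_i$ on the same grids. The final loads of RG satisfy $U_i(X_i)\ge F_i$ for every $i$.
\end{lemma}
\begin{proof}
By concavity, $\sigma_i$ never increases, and $\sigma_i\ge s_i(X_i)$ at all times. Call block $(i,k)$ \emph{closed} if $\sigma_i\le g_{i,k}$, and \emph{open} otherwise. A closed block stays closed and satisfies $X_i\ge\xi_{i,k}$. The first open block of $i$, if any, is its \emph{current} block. Let $y_{i,k}$ be the total of the bids that $i$ has won in RG while $(i,k)$ was current.

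Whenever $(i,k)$ is current,
\begin{equation}\label{eq:position}
\xi_{i,k-1}+y_{i,k}\ \le\ X_i\ \le\ \xi_{i,k}+m_i .
\end{equation}
The first inequality holds because $X_i\ge\xi_{i,k-1}$ when the block becomes current. The second is trivial if $X_i=0$. Otherwise, let $b$ be the last winning bid of $i$. Then $s_i(X_i-b)\ge\sigma_i>g_{i,k}$, so $X_i-b<\xi_{i,k}$.

We claim that, after any number of queries, the load of each open block $(i,k)$ in the block process is at most $y_{i,k}$. This is true initially. Suppose it is true when query $t$ arrives. If RG leaves $t$ unassigned, no open block has a positive bid price, and the claim is preserved.

Otherwise, let $(j,l)$ be the current block of the winner in RG. It is the first open block in the list for $t$. By the induction hypothesis and \eqref{eq:position}, its load is at most $L_{j,l}+m_j$, so it has room for the whole query. Hence no other open block receives any part of $t$. The load of $(j,l)$ grows by at most $b_{j,t}$, and $y_{j,l}$ grows by exactly $b_{j,t}$. This proves the claim.

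At the end, $A_{i,k}\subseteq[0,X_i]$ for each closed block. The same holds for the current block, by the claim and \eqref{eq:position}. Later blocks have load $0$. The sets $A_{i,k}$ are disjoint, so $F_i\le U_i(X_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Proposition~\ref{prop} and Lemma~\ref{lem:couple} give
\begin{equation}\label{eq:loss}
\rg\ge\tfrac59\opt-\sum_i\E[W_i].
\end{equation}
Let $E_i$ be the event $x_{i,1}>L_{i,1}$. Outside $E_i$, block $(i,1)$ is never full, and $W_i=0$ by \eqref{eq:open}. Thus
\[W_i\le 2m_i\cdot\tfrac23\sum_{k\ge1}g_{i,k}\cdot\one_{E_i}.\]
Since $\E[g_{i,k}]=(2/3)^k$, we get $\E[W_i]\le\frac83m_i$. This proves the additive bound.

Now let bids be $\gamma$-small. The later blocks of $i$ receive nothing until $(i,1)$ is full, so they do not affect $x_{i,1}$. Hence $E_i$ is independent of $V_{i,2},V_{i,3},\ldots$. Moreover,
\[\sum_{k\ge1}g_{i,k}\le1+\sqrt{V_{i,2}}+\sqrt{V_{i,2}V_{i,3}}+\cdots,\]
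and the right side has mean $3$. Therefore $\E[W_i]\le4m_i\Pr(E_i)$.

On $[0,m_i/\gamma)$ we have $s_i=1>g_{i,1}$, so this interval lies in $J_{i,1}$. On $E_i$ it follows that $U_i(X_i)\ge F_i\ge m_i/\gamma$. Thus $\E[W_i]\le4\gamma\,\E[U_i(X_i)]$, and \eqref{eq:loss} gives $(1+4\gamma)\rg\ge\frac59\opt$.
\end{proof}

\subsection{Upper Bound on the Competitive Ratio (Theorem~\ref{thm:tight})}
As in the hard instances of \citet{udwani} and \citet{liang}, one large advertiser competes with many small ones. We choose the small advertisers so that their best available bid price decays exponentially as they are used up. The large advertiser's bids decay at the same rate. Each query it wins therefore raises its competitors' prices, relative to its own, for the rest of the phase.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Fix positive integers $H$ and $N\ge1/\gamma$, and let $n\to\infty$ through even values. Put $M=nN$ and $\eta=n^{-1/3}$. There are $n/2$ small advertisers of value $1$, and one of value $e^{-j/n}$ for each $j=1,\dots,Hn$. A small advertiser of value $a$ has budget $Na$.

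The first phase has $HM$ queries. Each small advertiser bids its value on all of them. The large advertiser bids $\frac32e^{-t/M}$ on query $t$, and its budget is the sum of its bids. In the second phase, each small advertiser has $N$ queries on which it alone bids, again at its value. Bids are $\gamma$-small for large $n$.

The small budgets total $M(\frac32-e^{-H}+o(1))$. Giving the first phase to the large advertiser exhausts every budget, so
\[\opt=M\big(3-\tfrac52e^{-H}+o(1)\big).\]

In either algorithm, a small advertiser $j$ of value $a$ competes with score $a\,g_{j,1}$ until it has won at least $N$ queries. On this instance $\frg$ never splits a query. For $u\in[0,H]$, let $Q(u)$ be the number of small advertisers whose initial score exceeds $e^{-u}$. Comparing the sum with an integral,
\[
\E[Q(u)]=\frac n2(1-e^{-2u})+\sum_{1\le j\le nu}\big(1-e^{-2(u-j/n)}\big)\ \ge\ nu-1 .
\]
Apply Hoeffding's inequality at the multiples of $1/n$, take a union bound, and use that $Q$ is nondecreasing. With probability $1-o(1)$,
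\begin{equation}\label{eq:count}
Q(u)\ge n(u-\eta)\qquad\forall u\in[0,H].
\end{equation}

Assume \eqref{eq:count}, and let $v$ be the large advertiser's first grid point below $1$. Suppose it has won $dM$ queries before query $t\le HM$, where $d\ge\eta$. Fewer than $n(t/M-d)$ small advertisers have won $N$ queries by then. Applying \eqref{eq:count} at $u=t/M-d+\eta$, some small advertiser still has a score above $e^{-u}$. The large advertiser's score is at most $\frac32e^{-t/M}v$, so it can win $t$ only if $d<\ln(3v/2)+\eta$.

It therefore wins at most $M\big((\ln(3v/2))^++\eta\big)+1$ queries. Since its bids decrease, it pays at most
\[\tfrac32M\Big[\big(1-\tfrac2{3v}\big)^++\eta\Big]+\tfrac32 .\]
Finally, $\E(1-\frac2{3v})^+=\int_{2/3}^1(2v-\frac43)\,dv=\frac19$. The failure of \eqref{eq:count} contributes $o(M)$, so the expected revenue is at most $M(\frac32+\frac16+o(1))$. Letting $n\to\infty$ and then $H\to\infty$ bounds the ratio by $(5/3)/3=5/9$.
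\end{proof}

\section{Extensions and Applications}\label{sec:ext}

\subsection{Hard Budgets with Larger Bids}\label{sec:budget}
Consider the model of \citet{udwani}, in which $U_i(x)=\min\{x,B_i\}$ and exhaustion is announced immediately. Let RG set $\sigma_i=0$ on this announcement. It then gives each query to the available advertiser with the largest value of $b_{i,t}\sqrt{V_{i,1}}$.

\begin{theorem}\label{thm:budget}
In this model, if $b_{i,t}\le\gamma B_i$ for all $i,t$ and $\gamma\le5/4$, then RG is $1-\frac49\sqrt{1+\gamma}$ competitive.
\end{theorem}
This guarantee is at least $\frac{5}{9(1+\gamma)}$ throughout the range, because $9a^2-4a^3-5=(a-1)(5+5a-4a^2)\ge0$ for $a=\sqrt{1+\gamma}\in[1,\frac32]$.

\begin{proof}
Let $\kappa=\frac23\sqrt{1+\gamma}\in[\frac23,1]$ and $f_i=\kappa\sqrt{V_{i,1}}$. Give advertiser $i$ a single block, with weight $w_i=f_i/(1+\gamma)$ and capacity $(1+\gamma)B_i$.

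While $i$ is available in RG, its block load is at most $X_i$. This follows by the induction in Lemma~\ref{lem:couple}, since the winner in RG has $X_j<B_j$ and its block has room for a whole query. Hence RG earns at least $\min\{x_i,B_i\}$ from each $i$. Set $\theta_i=\min\{x_i,B_i\}-w_ix_i$. By \eqref{eq:mass}, the revenue of RG is at least $\sum_t\lambda_t+\sum_i\theta_i$. Since $x_i\le(1+\gamma)\min\{x_i,B_i\}$,
\[\theta_i\ge(1-f_i)\min\{x_i,B_i\}\ge0 .\]

We may assume $Z_i\le B_i$. Fix $i$ with $Z_i>0$, and define $P$ and $P_0$ as before. If $x_i\ge Z_i$, then $\theta_i+Z_iP\ge Z_i(P_0+1-f_i)$. If $x_i<Z_i$, the argument of Case II in Lemma~\ref{lem:block} gives $\theta_i+Z_iP\ge Z_i\big(P_0+(1-P_0/w_i)^+\big)$.

Put $q=(1+\gamma)P_0$, which is independent of $f_i$. Then $P_0=4q/(9\kappa^2)$ and $P_0/w_i=q/f_i$. Lemma~\ref{lem:calc} yields $\E[\theta_i+Z_iP]\ge(1-\frac23\kappa)Z_i$. Summing over $i$ completes the proof.
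\end{proof}

\subsection{Decomposable Bids}
Bids are \emph{decomposable} if $b_{i,t}\in\{0,b_ib_t\}$ for positive numbers $b_i$ and $b_t$. \citet{udwani} proved the ratio $1-1/e$ for small decomposable bids and unknown budgets. No algorithm does better, even with known budgets and binary bids \citep{msvv}. The same ratio can be approached for unknown concave returns, with one seed per advertiser.

\begin{theorem}\label{thm:dec}
For divisible queries with decomposable bids and unknown concave returns, there is a $(1-\varepsilon)(1-1/e)$ competitive algorithm for every $\varepsilon\in(0,1)$.
\end{theorem}
\begin{proof}
Run the block process without padding, using the fixed grid $g_k=(1-\varepsilon)^k$ and weights $w_{i,k}=f_ig_k$. Here $f_i=1-e^{-V_i}$, with independent $V_i\sim U(0,1)$. As with $\frg$, this needs only the current marginal rates, and \eqref{eq:split} holds with $W_i=0$.

Fix $i$, and let $\lambda^0$ denote the prices without $i$. Put the measure $z_{i,t}b_{i,t}\,d\tau$ on the pairs $(t,\tau)$ with $b_{i,t}>0$. Its total mass is $Z_i$. Let $p(x)$, for $x\in[0,Z_i)$, be the nondecreasing rearrangement of $\lambda^0_t(\tau)/b_{i,t}$ under this measure. The function $p$ does not depend on $f_i$, and $\int_0^{Z_i}p\le\sum_tz_{i,t}\lambda_t$ by Lemma~\ref{lem:compare}.

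We claim that $X_i\ge x$ whenever $x\in J_{i,k}\cap[0,Z_i)$ and $p(x)<w_{i,k}$. This is clear if block $(i,k)$ fills, so suppose it does not. Call a block $a$ \emph{strong} if $b_{i(a)}w_a\ge b_iw_{i,k}$. A pair $(t,\tau)$ is received by a strong block exactly when $\lambda_t(\tau)\ge b_tb_iw_{i,k}$. Under the measure $b_t\,d\tau$, the set $S$ of such pairs has mass $\sum_{a\text{ strong}}x_a/b_{i(a)}$.

By Lemma~\ref{lem:compare}, inserting $i$ enlarges $S$ and increases its mass by at most $X_i/b_i$. By \eqref{eq:open}, every pair with $\lambda^0_t(\tau)<b_{i,t}w_{i,k}$ is a new member of $S$. These pairs have mass at least $x/b_i$, because $p(x)<w_{i,k}$ and $z_{i,t}\le1$. This proves the claim.

For $x\in J_{i,k}$ write $g(x)=g_k$, so that $(1-\varepsilon)s_i(x)\le g(x)\le s_i(x)$. Set $g(x)=0$ where $s_i(x)=0$. The claim gives
\[
\theta_i+\sum_tz_{i,t}\lambda_t\ \ge\ \int_0^{Z_i}\Big[p(x)+g(x)(1-f_i)\,\one\{f_i\,g(x)>p(x)\}\Big]dx .
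\]
For $q\ge0$, we have $\E[(1-f_i)\one\{f_i>q\}]=(1-1/e-q)^+$. So the integrand has expectation at least $(1-1/e)g(x)$. Integrating and summing over $i$ proves the theorem.
\end{proof}

\section{Conclusion}\label{sec:conc}
With small bids, a platform can beat greedy without knowing either the scale or the shape of its advertisers' diminishing returns. Rounding observed payment rates to independent memoryless grids gives a competitive ratio of exactly $5/9$.

Memorylessness restricts the rounding to power laws, and we chose the square root because it can be analyzed exactly. For hard budgets alone this restriction disappears, and we have not optimized the perturbation for that case. We leave open the optimal ratio for unknown concave returns, and whether it is smaller than the optimal ratio for unknown budgets.

\end{document}
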